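\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{The entanglement-assisted classical capacity\\ of the Ising interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the entanglement-assisted one-way classical capacity of the Ising interaction $\sigma_z\otimes\sigma_z$.
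It equals $2\lambda$ nats per unit time, where $\lambda$ is the largest eigenvalue of the integral operator on the half-line with kernel $1/(\cosh s+\cosh t)$.
This is about $2.032$ bits per unit time, while the previous lower and upper bounds were about $1.912$ and $3.825$.
We also determine the capacity of every product Hamiltonian in any dimension and of every XY interaction, and we prove that ancillas of bounded dimension never reach the supremum in the capacity formula.
The upper bound follows from a sharp speed limit for the quantum mutual information, whose proof combines a trade-off between quantum Fisher informations with an extremal problem for a Hankel operator.
A sequence of fermionic Gaussian states saturates the speed limit asymptotically.
\end{abstract}

\section{Introduction}
Let Alice and Bob hold two quantum systems coupled by a Hamiltonian $H$.
If they can attach ancillas and perform instantaneous local operations, they can use $H$ to generate entanglement or to communicate.
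Bennett, Harrow, Leung and Smolin \cite{BHLS} introduced the corresponding capacities.
The entanglement-assisted classical capacity $C_E(H)$ is the largest rate per unit time at which Alice can reliably send classical information to Bob when shared entanglement is free.
It equals the largest rate at which $H$ can increase the Holevo information of Bob's part of an ensemble of bipartite states \cite{BHLS}.
This formula needs no regularization, but it is a non-concave optimization over ancillas of unbounded dimension, and it is hard to evaluate even for two qubits.

The simplest coupling is the Ising interaction $\sigma_z\otimes\sigma_z$.
Its capacity to generate entanglement is
\begin{equation}\label{eq:alpha}
\alpha := 2\max_{0<x<1}\sqrt{x(1-x)}\,\log_2\frac{x}{1-x}\approx1.9123
\end{equation}
ebits per unit time.
This rate was found without ancillas in \cite{DVCLP}, and Childs, Leung, Verstraete and Vidal \cite{CLVV} proved that ancillas do not improve it.
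For communication, the results of Berry and Sanders \cite{BS1,BS2} and of \cite{CLVV} give, in bits per unit time,
\begin{equation}\label{eq:old}
\alpha\le C_E(\sigma_z\otimes\sigma_z)\le2\alpha\;.
\end{equation}
Two different ensembles with rate $\alpha$ are exhibited in \cite{CLVV}, where their optimality is left open.
Childs, Leung and Vidal \cite{CLV} showed that all product Hamiltonians simulate each other reversibly, so that their capacities are determined by those of the Ising interaction, and pointed out that its capacity for classical information remained to be found.
Numerical optimizations for two-qubit gates show that the Holevo information can profit from ancillas larger than a qubit \cite{BS3}, but such searches provide only lower bounds.
To our knowledge, the gap in \eqref{eq:old} has remained open since 2002.

We close this gap.
Let $K$ be the operator on $L^2(0,\infty)$ given by
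\begin{equation}\label{eq:K}
(Kf)(s):=\int_0^\infty\frac{f(t)}{\cosh s+\cosh t}\,\dd t\;,\qquad \lambda:=\|K\|\;.
\end{equation}
Our main result (Theorem \ref{thm:capacity}) is that, in nats per unit time,
\begin{equation}\label{eq:main}
C_E(\sigma_z\otimes\sigma_z)=2\lambda\;.
\end{equation}
We prove that $0.704<\lambda<0.7044$, so the capacity lies between $2.031$ and $2.033$ bits per unit time, and neither bound in \eqref{eq:old} is tight.
The same constant gives the capacity of all product Hamiltonians and of all the interactions $\mu_x\,\sigma_x\otimes\sigma_x+\mu_y\,\sigma_y\otimes\sigma_y$.
Communication turns out to behave very differently from entanglement generation.
The rate \eqref{eq:alpha} is attained with no ancilla at all, while ensembles whose rate approaches \eqref{eq:main} need ancillas of unbounded dimension (Corollary \ref{cor:ancilla}).

The upper bound in \eqref{eq:main} is an instance of a general inequality (Theorem \ref{thm:speed} and Corollary \ref{cor:mutual}).
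If the systems $A$ and $B$ interact through $P\otimes Q$ and $R$ is a spectator, then in any state of $ABR$
\begin{equation}\label{eq:speedintro}
\left|\frac{\dd}{\dd t}I(R:B)\right|\le2\lambda\sqrt{\Var P\;\Var Q}\;,
\end{equation}
and the constant $2\lambda$ is optimal.

The argument has three steps:
\begin{itemize}
\item We prove a one-parameter family of trade-offs between a quantum Fisher information of Bob's state and one of Alice's state (Theorem \ref{thm:tradeoff}).
The communication rate is the difference between the rates of change of Bob's and Alice's entropies.
Bounding the two separately gives the value $2\alpha$ in \eqref{eq:old}, and the trade-offs prevent them from being extremal together.
Controlling entropies through inequalities for Fisher informations is the method of Stam \cite{Stam}, extended to quantum systems in \cite{KS} and to quantum side information in \cite{Koenig,DPT}.
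\item We determine the optimal way to average the trade-offs over their parameter (Theorem \ref{thm:extremal}).
The averaging measure is built from the top eigenfunction of $K$, following the form of the solution of the Nehari problem \cite{Nehari,AAK}.
The main point is that this measure is positive, which the general theory does not guarantee.
\item We construct fermionic Gaussian states that saturate the resulting bound when the number of modes tends to infinity (Theorem \ref{thm:sharp}).
\end{itemize}

Section \ref{sec:prelim} recalls the capacity formula and rewrites it in terms of an information flux.
The first two steps are carried out in Sections \ref{sec:Fisher} and \ref{sec:extremal}, and Section \ref{sec:speed} combines them into the speed limit.
Section \ref{sec:sharp} establishes its optimality, Section \ref{sec:capacity} computes the capacities, and Section \ref{sec:concl} lists what remains open.
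The numerical bounds on $\lambda$ are proved in Appendix \ref{app:lambda}, and a lemma on the derivative of the entropy in Appendix \ref{app:deriv}.

\section{Bipartite interactions}\label{sec:prelim}
All quantum systems have finite dimension, $\hbar=1$, and $S(\rho):=-\Tr[\rho\ln\rho]$.
We denote by $A$ and $B$ the whole systems of Alice and Bob, ancillas included, and we extend any Hamiltonian to the ancillas by the identity.
When the state $\rho$ is clear, we write $\langle X\rangle:=\Tr[\rho X]$ and $\Var X:=\langle X^2\rangle-\langle X\rangle^2$.
The logarithm of a state is set to zero on its kernel.

\begin{definition}[information flux]\label{def:flux}
Let $\rho$ be a state and $H$ a Hamiltonian on $AB$, and let $\rho(t):=e^{-itH}\rho\,e^{itH}$.
The information flux from $A$ to $B$ is
\begin{equation}
F(H,\rho):=\left.\frac{\dd}{\dd t}\Bigl(S(\rho_B(t))-S(\rho_A(t))\Bigr)\right|_{t=0}\;.
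\end{equation}
\end{definition}

By Lemma \ref{lem:deriv} the derivative exists for every state, singular or not, and it is linear in $H$.
It vanishes if $H$ acts on $A$ alone or on $B$ alone.

Let $\mathcal{E}=\{p_x,\psi_x\}$ be a finite ensemble of pure states of $AB$.
Bob's Holevo information is
\begin{equation}
\chi(\mathcal{E}):=S\Bigl(\sum_xp_x\Tr_A\psi_x\Bigr)-\sum_xp_x\,S(\Tr_A\psi_x)\;.
\end{equation}
For a unitary $U$ we put $U\mathcal{E}:=\{p_x,U\psi_xU^\dag\}$.
We need only one coding theorem.

\begin{theorem}[{capacity formula \cite[Sections 1.5 and 4]{BHLS}}]\label{thm:BHLS}
The entanglement-assisted classical capacities from Alice to Bob of a bipartite gate $U$ and of a bipartite Hamiltonian $H$ are
\begin{equation}
C_E(U)=\sup_{\mathcal{E}}\bigl(\chi(U\mathcal{E})-\chi(\mathcal{E})\bigr)\;,\qquad C_E(H)=\lim_{t\to0^+}\frac{C_E(e^{-itH})}{t}\;,
\end{equation}
where the ensembles may include local ancillas of any finite dimension.
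\end{theorem}

We call $\frac{\dd}{\dd t}\chi(e^{-itH}\mathcal{E})|_{t=0}$ the rate of the ensemble $\mathcal{E}$.

\begin{proposition}[capacity as maximum flux]\label{prop:flux}
The set of the rates of all the ensembles coincides with the set of the fluxes $F(H,\rho)$ of all the states, ancillas being allowed in both cases.
Moreover,
\begin{equation}
C_E(H)=\sup_\rho F(H,\rho)\;.
\end{equation}
\end{proposition}
\begin{remark}
For gates, an equivalent formula in terms of the quantum mutual information appears in \cite{HL}.
\end{remark}
\begin{proof}
Given $\mathcal{E}$, consider the pure state $\sum_x\sqrt{p_x}\,|x\rangle_R|x\rangle_X|\psi_x\rangle_{AB}$, and regard $X$ as an ancilla of Alice.
At all times $S(AX)=S(RB)$, hence
\begin{equation}
\chi(e^{-itH}\mathcal{E})=S(B)-S(AX)-\sum_xp_x\ln p_x\;.
\end{equation}
The rate of $\mathcal{E}$ is therefore the flux of the marginal on $AXB$.

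Conversely, given $\rho$, purify it with a system $R$ of dimension $d$, and regard $R$ as an ancilla of Bob.
Let $\mathcal{E}$ be the uniform ensemble obtained by applying the $d^2$ discrete Weyl unitaries to $R$.
At all times
\begin{equation}
\chi(e^{-itH}\mathcal{E})=\ln d+S(B)-S(BR)=\ln d+S(B)-S(A)\;,
\end{equation}
so the rate of $\mathcal{E}$ is $F(H,\rho)$.

The mean value theorem now gives $C_E(e^{-itH})\le t\sup_\rho F(H,\rho)$ for $t>0$.
Fixing an ensemble and letting $t\to0^+$ shows that $C_E(H)$ is at least its rate.
\end{proof}

\section{Quantum Fisher information trade-off}\label{sec:Fisher}
This section proves the trade-off between the Fisher informations of the two parties, and expresses the trade-off and the flux through the same spectral data.
Throughout, $\rho$ is a state of $AB$, and $P$ and $Q$ are Hermitian operators on $A$ and $B$, respectively.
We put
\begin{equation}
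\tilde P:=\Tr_A[P\rho]\;,\qquad\tilde Q:=\Tr_B[Q\rho]\;.
\end{equation}
The operator $\tilde P$ acts on $B$ and satisfies $-\|P\|\rho_B\le\tilde P\le\|P\|\rho_B$, so it is supported on the support of $\rho_B$.
In the same way, $\tilde Q$ is supported on the support of $\rho_A$.

\begin{definition}[quantum Fisher informations]\label{def:J}
Let $\sigma=\sum_jp_j|j\rangle\langle j|$ be a state, and $X$ a Hermitian operator with $X_{jk}=0$ whenever $p_j=p_k=0$.
For $u\ge1$ we define
\begin{equation}\label{eq:J}
J_u(\sigma,X):=\sum_{j,k\,:\,p_j+p_k>0}\frac{2u^2\,(p_j+p_k)}{(p_j-p_k)^2+4u^2p_jp_k}\,|X_{jk}|^2\;.
\end{equation}
\end{definition}

These are monotone metrics in the sense of \cite{Petz,LR}, and $J_1$ is the Fisher information of the symmetric logarithmic derivative.

\begin{lemma}[variational formula]\label{lem:var}
Let $a,b>0$ satisfy $a+b=1$ and $2\sqrt{ab}=1/u$.
Then
\begin{equation}
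J_u(\sigma,X)=\sup_Z\Bigl(2\Re\Tr[Z^\dag X]-a\Tr[\sigma ZZ^\dag]-b\Tr[\sigma Z^\dag Z]\Bigr)\;,
\end{equation}
where $Z$ runs over all operators, not necessarily Hermitian.
\end{lemma}
\begin{proof}
Maximizing over each entry $Z_{jk}$ gives $\sum|X_{jk}|^2/(ap_j+bp_k)$.
Since $|X_{jk}|=|X_{kj}|$, we can symmetrize the coefficient in $j$ and $k$.
The identity $(ap_j+bp_k)(bp_j+ap_k)=ab(p_j-p_k)^2+p_jp_k$ then gives \eqref{eq:J}.
\end{proof}

\begin{theorem}[Fisher information trade-off]\label{thm:tradeoff}
For any $u\ge1$,
\begin{equation}\label{eq:tradeoff}
J_u\Bigl(\rho_B,\;\tilde P-\frac{i}{2u}[Q,\rho_B]\Bigr)+J_u\Bigl(\rho_A,\;\tilde Q+\frac{i}{2u}[P,\rho_A]\Bigr)\le\langle P^2\rangle+\langle Q^2\rangle\;.
\end{equation}
\end{theorem}
\begin{remark}
A related trade-off for $J_1$, between the output and the environment of a channel, was proved in \cite{Faist}.
We will need all the values of $u$.
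\end{remark}
\begin{proof}
Let $a,b$ be as in Lemma \ref{lem:var}.
For any operators $Y$ on $A$ and $Z$ on $B$, put $M:=Z-P$, $N:=Y-Q$ and
\begin{equation}
V_1:=\sqrt a\,M+i\sqrt b\,N\;,\qquad V_2:=\sqrt b\,M-i\sqrt a\,N\;.
\end{equation}
Then
\begin{equation}
V_1V_1^\dag+V_2^\dag V_2=aMM^\dag+bM^\dag M+bNN^\dag+aN^\dag N+\frac{i}{2u}\bigl([N,M^\dag]+[N^\dag,M]\bigr)\;.
\end{equation}
Operators on $A$ commute with operators on $B$, so $[N,M^\dag]=[P,Y]+[Z^\dag,Q]$ and $[N^\dag,M]=[P,Y^\dag]+[Z,Q]$.
Taking the expectation of this positive operator, we get
\begin{align}
\langle P^2\rangle+\langle Q^2\rangle\ge{}&2\Re\Tr\Bigl[Z^\dag\Bigl(\tilde P-\frac{i}{2u}[Q,\rho_B]\Bigr)\Bigr]-a\langle ZZ^\dag\rangle-b\langle Z^\dag Z\rangle\nonumber\\
&+2\Re\Tr\Bigl[Y^\dag\Bigl(\tilde Q+\frac{i}{2u}[P,\rho_A]\Bigr)\Bigr]-b\langle YY^\dag\rangle-a\langle Y^\dag Y\rangle\;.
\end{align}
We maximize over $Z$ and $Y$ with Lemma \ref{lem:var}, whose hypotheses are symmetric in $a$ and $b$.
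\end{proof}

For real $\zeta$ we define
\begin{equation}\label{eq:g}
g(\zeta):=\int_0^\infty\frac{\zeta\,\dd t}{\cosh^2t+\zeta^2}=\frac{\arsinh\zeta}{\sqrt{1+\zeta^2}}\;,
\end{equation}
where the integral is computed with the substitution $s=\tanh t$.

\begin{proposition}[spectral representation]\label{prop:spectral}
There are finitely many $\zeta_r\in\mathbb{R}$ and $w_r\in\mathbb{C}$ such that
\begin{align}
&F(P\otimes Q,\rho)=\sum_rg(\zeta_r)\Im w_r\;,\label{eq:sp1}\\
&q(u):=\Re\sum_r\frac{w_r}{u+i\zeta_r}\le0\qquad\text{for all }u\ge1\;,\label{eq:sp2}\\
&\sum_r\bigl(|w_r|-\Re w_r\bigr)\le2\bigl(\langle P^2\rangle+\langle Q^2\rangle\bigr)\;.\label{eq:sp3}
\end{align}
\end{proposition}
\begin{proof}
Write $\rho_B=\sum_jp_j|j\rangle\langle j|$ and $m_{jk}:=(p_j+p_k)/2$, so that $\langle Q^2\rangle=\sum_{j,k}m_{jk}|Q_{jk}|^2$.
Let $\mathcal{I}_B$ be the set of the ordered pairs $r=(j,k)$ with $p_j,p_k>0$.
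For $r\in\mathcal{I}_B$ define
\begin{equation}\label{eq:data}
\zeta_r:=\frac{p_j-p_k}{2\sqrt{p_jp_k}}\;,\qquad
\xi_r:=\sqrt{\frac{m_{jk}}{p_jp_k}}\;\tilde P_{jk}\;,\qquad
\eta_r:=i\sqrt{m_{jk}}\;Q_{jk}\;,
\end{equation}
and
\begin{equation}\label{eq:w}
w_r:=|\xi_r|^2-|\eta_r|^2+2i\Re(\bar\xi_r\eta_r)\;.
\end{equation}

Under the Hamiltonian $P\otimes Q$ we have $\dot\rho_B=-i[Q,\tilde P]$.
Since $2g(\zeta_r)=\sqrt{p_jp_k}\,\ln(p_j/p_k)/m_{jk}$, Lemma \ref{lem:deriv} gives
\begin{equation}\label{eq:dSB}
\left.\frac{\dd}{\dd t}S(\rho_B(t))\right|_{t=0}=i\Tr\bigl[\tilde P\,[\ln\rho_B,Q]\bigr]=\sum_{r\in\mathcal{I}_B}2g(\zeta_r)\,\bar\xi_r\eta_r=\sum_{r\in\mathcal{I}_B}g(\zeta_r)\Im w_r\;,
\end{equation}
where the last step uses that the derivative is real.

Next we evaluate the first term of \eqref{eq:tradeoff} with \eqref{eq:J}.
For $r=(j,k)\in\mathcal{I}_B$, the matrix entry of its second argument is $\sqrt{p_jp_k/m_{jk}}\,(\xi_r+\zeta_r\eta_r/u)$, and it contributes
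\begin{equation}
\frac{|u\xi_r+\zeta_r\eta_r|^2}{u^2+\zeta_r^2}=|\eta_r|^2+u\Re\frac{w_r}{u+i\zeta_r}\;.
\end{equation}
If exactly one of $p_j$ and $p_k$ vanishes, then $\tilde P_{jk}=0$ and the contribution is $m_{jk}|Q_{jk}|^2$.
Therefore
\begin{equation}\label{eq:JB}
J_u\Bigl(\rho_B,\;\tilde P-\frac{i}{2u}[Q,\rho_B]\Bigr)=\langle Q^2\rangle+u\Re\sum_{r\in\mathcal{I}_B}\frac{w_r}{u+i\zeta_r}\;.
\end{equation}

We define a second set of indices $\mathcal{I}_A$ and the corresponding data by replacing $(\rho_B,\tilde P,Q)$ with $(\rho_A,\tilde Q,-P)$.
Because of the minus sign, the analogue of \eqref{eq:dSB} computes $-\frac{\dd}{\dd t}S(\rho_A(t))$, and the analogue of \eqref{eq:JB} computes the second term of \eqref{eq:tradeoff}.
Let $r$ run over the disjoint union of $\mathcal{I}_A$ and $\mathcal{I}_B$.
Then \eqref{eq:sp1} holds, and \eqref{eq:sp2} is Theorem \ref{thm:tradeoff}.
Finally, \eqref{eq:w} implies $|w_r|\le|\xi_r|^2+|\eta_r|^2$, hence $|w_r|-\Re w_r\le2|\eta_r|^2$.
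This gives \eqref{eq:sp3}, since $\sum_r|\eta_r|^2\le\langle P^2\rangle+\langle Q^2\rangle$.
\end{proof}

\section{The extremal decomposition}\label{sec:extremal}
We now construct the measure against which the inequalities \eqref{eq:sp2} will be integrated.
The result is a statement about scalar functions only.

\begin{theorem}[extremal decomposition]\label{thm:extremal}
There are a positive measure $\nu$ on $[1,\infty)$, with infinite support and $\int\dd\nu(u)/u<\infty$, and a function $\Theta:\mathbb{R}\to\mathbb{C}$ with $|\Theta|=1$, such that
\begin{equation}\label{eq:extremal}
-2i\,g(\zeta)=-\lambda-\lambda\,\Theta(\zeta)+\int\frac{\dd\nu(u)}{u+i\zeta}\qquad\text{for all }\zeta\in\mathbb{R}\;.
\end{equation}
\end{theorem}

We use the variable $v=\cosh t$ and the measure $\dd m(v):=\dd v/\sqrt{v^2-1}$ on $(1,\infty)$, so that $K$ has kernel $1/(u+v)$ on $L^2(m)$.
On $\Omega:=\mathbb{C}\setminus(-\infty,-1]$ we define the holomorphic function
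\begin{equation}
G(z):=\int\frac{\dd m(v)}{z+v}\;.
\end{equation}
By \eqref{eq:g},
\begin{equation}\label{eq:Gg}
G(i\zeta)-G(-i\zeta)=-2i\,g(\zeta)\;.
\end{equation}
For real $\tau$, the substitution $y=e^t$ gives
\begin{equation}\label{eq:Gexplicit}
G(\cosh\tau)=\int_0^\infty\frac{\dd y}{(y+e^\tau)(y+e^{-\tau})}=\frac{\tau}{\sinh\tau}\;,
\end{equation}
and the identity $G(\cosh\tau)=\tau/\sinh\tau$ extends analytically to $|\Im\tau|<\pi$.
The function $\cosh$ maps the half-strip $\Re\tau>0$, $0<\Im\tau<\pi$ conformally onto the upper half-plane.
We thus obtain the following properties.
\begin{enumerate}
\item[(G1)] On $[1,\infty)$, $G$ is positive, strictly decreasing and at most $1$, and it belongs to $L^2(m)$.
\item[(G2)] $G(z)\to0$ as $z\to\infty$ in $\Omega$, and $|G(z)|\to\infty$ as $z\to-1$.
\item[(G3)] $\Im G<0$ in the upper half-plane. If $z\to-\cosh t$ from that half-plane, with $t>0$, then $G(z)\to-(t+i\pi)/\sinh t$.
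\end{enumerate}

The operator $K$ is compact and positive semidefinite (Lemma \ref{lem:lambda}), so $\lambda$ is an eigenvalue.
Since the kernel is positive, taking the modulus of a function does not decrease its Rayleigh quotient, and we can choose an eigenfunction $f\ge0$.
Integrating the equation $\lambda f=Kf$ gives, by Tonelli's theorem and (G1),
\begin{equation}\label{eq:mean}
\lambda\int f\,\dd m=\int f\,G\,\dd m<\infty\;.
\end{equation}
For $z\in\Omega$ we put
\begin{equation}
\psi(z):=\int\frac{f(v)}{z+v}\,\dd m(v)\;,\qquad
\Phi(z):=\frac{1}{\psi(z)}\int\frac{f(v)\,G(v)}{z+v}\,\dd m(v)\;.
\end{equation}
The function $\psi$ is positive on $(-1,\infty)$ and has nonzero imaginary part off the real axis.
Hence it has no zeros, and $\Phi$ is holomorphic on $\Omega$.

\begin{lemma}[functional equation]\label{lem:Phi}
Whenever $z$ and $-z$ both belong to $\Omega$,
\begin{equation}\label{eq:functional}
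G(z)-\Phi(-z)=\lambda\,\frac{\psi(z)}{\psi(-z)}\;.
\end{equation}
Moreover, $\Phi(u)\ge\lambda$ for $u\ge1$, and $\Phi(z)\to\lambda$ as $z\to\infty$ with $\Re z\ge0$.
\end{lemma}
\begin{proof}
The eigenvalue equation and partial fractions give
\begin{equation}
\lambda\,\psi(z)=\iint\frac{f(v)\,\dd m(u)\,\dd m(v)}{(z+u)(u+v)}=\int f(v)\,\frac{G(z)-G(v)}{v-z}\,\dd m(v)=\bigl(G(z)-\Phi(-z)\bigr)\psi(-z)\;,
\end{equation}
where the double integral converges absolutely.
This proves \eqref{eq:functional}.

By \eqref{eq:mean}, the decreasing function $G-\lambda$ has zero integral against $f\,\dd m$, so it changes sign at some $v_0>1$.
For $u\ge1$ we then have
\begin{equation}
\bigl(\Phi(u)-\lambda\bigr)\psi(u)=\int f(v)\bigl(G(v)-\lambda\bigr)\Bigl(\frac1{u+v}-\frac1{u+v_0}\Bigr)\dd m(v)\ge0\;,
\end{equation}
because the two brackets in the integrand have the same sign.

If $\Re z\ge0$, then $|z/(z+v)|\le1$.
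Dominated convergence and \eqref{eq:mean} give $z\psi(z)\to\int f\,\dd m$ and $z\psi(z)\Phi(z)\to\lambda\int f\,\dd m$ as $z\to\infty$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $W:=G-\Phi$, which is holomorphic on $\Omega$ and real on $(-1,\infty)$.
Applying \eqref{eq:functional} first at $-z$ and then at $z$, we get for $\pm z\in\Omega$
\begin{align}
W(z)&=G(z)-G(-z)+\lambda\,\frac{\psi(-z)}{\psi(z)}\label{eq:W1}\\
&=G(z)-G(-z)+\frac{\lambda^2}{G(z)-\Phi(-z)}\;.\label{eq:W2}
\end{align}
We check that $\limsup\Im W\le0$ at every boundary point of the upper half-plane, including infinity.
\begin{itemize}
\item On $(-1,\infty)$, $W$ is continuous and real.
\item As $z\to\infty$ we have $W(z)\to-\lambda$.
This follows from (G2) and Lemma \ref{lem:Phi}, using the definition of $W$ when $\Re z\ge0$ and \eqref{eq:W2} when $\Re z\le0$.
\item As $z\to-1$, the last term of \eqref{eq:W2} tends to $0$ by (G2), the term $G(-z)$ tends to the real number $G(1)$, and $\Im G(z)<0$.
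\item Let $z\to-u$, with $u=\cosh t$ and $t>0$.
By (G3), the denominator in \eqref{eq:W2} tends to
\begin{equation}
D:=-\frac{t+i\pi}{\sinh t}-\Phi(u)\;.
\end{equation}
Lemma \ref{lem:Phi} gives $|D|\ge|\Re D|>\Phi(u)\ge\lambda$, hence
\begin{equation}\label{eq:cut}
\Im W(z)\to-\frac{\pi}{\sinh t}\Bigl(1-\frac{\lambda^2}{|D|^2}\Bigr)<0\;.
\end{equation}
\end{itemize}
By the maximum principle, $\Im W\le0$ in the upper half-plane.

Thus $-(W+\lambda)$ is a Pick function that is holomorphic and real on $(-1,\infty)$ and vanishes at infinity.
Its Nevanlinna representation \cite[Chapter II]{Donoghue} has no linear term, and reads
\begin{equation}
W(z)+\lambda=c+\int_{[1,\infty)}\Bigl(\frac1{u+z}-\frac{u}{1+u^2}\Bigr)\dd\nu(u)\;,\qquad z\in\Omega\;,
\end{equation}
with $c\in\mathbb{R}$, $\nu\ge0$ and $\int\dd\nu(u)/(1+u^2)<\infty$.
Letting $z\to+\infty$, monotone convergence shows that $\int u\,\dd\nu(u)/(1+u^2)=c$.
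Therefore $\int\dd\nu(u)/u<\infty$ and
\begin{equation}\label{eq:Stieltjes}
W(z)+\lambda=\int\frac{\dd\nu(u)}{u+z}\;.
\end{equation}
If $\nu$ had finite support, $W$ would have real boundary values at all but finitely many real points, contradicting \eqref{eq:cut}.

Finally, $\Theta(\zeta):=\psi(-i\zeta)/\psi(i\zeta)$ has modulus one, since $\psi(\bar z)=\overline{\psi(z)}$.
Comparing \eqref{eq:W1} with \eqref{eq:Stieltjes} at $z=i\zeta$ and using \eqref{eq:Gg} gives \eqref{eq:extremal}.
\end{proof}

\section{Speed limit for the information flux}\label{sec:speed}
The results of the two previous sections combine into the inequality that provides the converse for the capacity.

\begin{theorem}[speed limit for the information flux]\label{thm:speed}
Let $\rho$ be a state of $AB$, and let $P$ and $Q$ be Hermitian operators on $A$ and $B$.
Then
\begin{equation}\label{eq:speedlin}
F(P\otimes Q,\rho)\le\lambda\bigl(\langle P^2\rangle+\langle Q^2\rangle\bigr)\;.
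\end{equation}
Optimizing over shifts and rescalings of $P$ and $Q$ gives
\begin{equation}\label{eq:speed}
|F(P\otimes Q,\rho)|\le2\lambda\sqrt{\Var P\;\Var Q}\;.
\end{equation}
Each inequality is strict whenever its right-hand side is positive.
\end{theorem}
\begin{proof}
Let $\zeta_r$, $w_r$ and $q$ be as in Proposition \ref{prop:spectral}.
We multiply \eqref{eq:extremal} at $\zeta=\zeta_r$ by $w_r$, take the real part and sum over $r$.
Using \eqref{eq:sp1}, then $|\Theta|=1$, and then \eqref{eq:sp3}, we get
\begin{align}
2F(P\otimes Q,\rho)&=-\lambda\sum_r\Re\bigl(w_r+\Theta(\zeta_r)\,w_r\bigr)+\int q\,\dd\nu\nonumber\\
&\le\lambda\sum_r\bigl(|w_r|-\Re w_r\bigr)+\int q\,\dd\nu\nonumber\\
&\le2\lambda\bigl(\langle P^2\rangle+\langle Q^2\rangle\bigr)+\int q\,\dd\nu\;.
\end{align}
Since $\nu\ge0$ and $q\le0$ on $[1,\infty)$, this proves \eqref{eq:speedlin}.

Suppose that equality holds in \eqref{eq:speedlin}.
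Then the rational function
\begin{equation}
q(u)=\sum_r\frac{u\Re w_r+\zeta_r\Im w_r}{u^2+\zeta_r^2}
\end{equation}
vanishes on the support of $\nu$, which is infinite, so it vanishes identically.
Its even part $\sum_r\zeta_r\Im w_r/(u^2+\zeta_r^2)$ then vanishes too.
Setting $u=\cosh t$ and integrating over $t$, we get $F(P\otimes Q,\rho)=0$ from \eqref{eq:g} and \eqref{eq:sp1}.
Hence equality is possible only if the right-hand side is zero.

Adding multiples of the identity to $P$ and $Q$ changes $P\otimes Q$ by local terms, which do not contribute to the flux.
We may therefore apply \eqref{eq:speedlin} to $s(P-\langle P\rangle)$ and $\pm(Q-\langle Q\rangle)/s$ for any $s>0$, and obtain
\begin{equation}
|F(P\otimes Q,\rho)|\le\lambda\bigl(s^2\Var P+s^{-2}\Var Q\bigr)\;.
\end{equation}
The infimum over $s$ gives \eqref{eq:speed}.
If both variances are positive, the infimum is attained and the inequality stays strict.
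\end{proof}

\begin{corollary}[speed limit for the mutual information]\label{cor:mutual}
Any state of $ABR$ evolving under $P\otimes Q\otimes\mathbb{I}_R$ satisfies \eqref{eq:speedintro}.
\end{corollary}
\begin{proof}
Purify the state and include the purifying system in $A$.
Then $I(R:B)=S(R)+S(B)-S(A)$, and $S(R)$ is constant.
\end{proof}

\section{Optimality of the speed limit}\label{sec:sharp}
This section shows that the constant in Theorem \ref{thm:speed} cannot be improved, even when $P$ and $Q$ are Pauli matrices.
Taking for $R$ a purifying system, the same follows for \eqref{eq:speedintro}.

\begin{theorem}[optimality of the speed limit]\label{thm:sharp}
There is a sequence of states $\rho_n$ of two qubits and finite-dimensional local ancillas such that
\begin{equation}\label{eq:sharp}
\lim_{n\to\infty}F(\sigma_x\otimes\sigma_x,\rho_n)=\lim_{n\to\infty}F(\sigma_y\otimes\sigma_y,\rho_n)=2\lambda\;.
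\end{equation}
\end{theorem}

\subsection{Fermionic Gaussian states}
We recall some standard facts \cite{Peschel,VLRK}.
On a row of qubits, let $c_j:=\sigma_z^{\otimes(j-1)}\otimes|0\rangle\langle1|$ be the Jordan--Wigner annihilation operators.
For every Hermitian matrix $\Gamma$ with $\|\Gamma\|<1$ there is a state, proportional to the exponential of a Hermitian linear combination of the $c_j^\dag c_k$, such that
\begin{equation}
\langle c_k^\dag c_j\rangle=\tfrac12(\mathbb{I}+\Gamma)_{jk}\;.
\end{equation}
Its entropy is $\Tr h_2\bigl(\frac12(\mathbb{I}+\Gamma)\bigr)$, where $h_2$ is the binary entropy.
Its marginal on a block of consecutive qubits is the state of the same kind associated with the corresponding diagonal block of $\Gamma$.
The Hamiltonian $\sum_{j,k}h_{jk}\,c_j^\dag c_k$ evolves $\Gamma$ into $e^{-ith}\,\Gamma\,e^{ith}$.

\begin{lemma}[flux of a fermionic Gaussian state]\label{lem:fermion}
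Let
\begin{equation}
\Gamma=\begin{pmatrix}\Gamma_A&T^\dag\\T&\Gamma_B\end{pmatrix}
\end{equation}
be a Hermitian operator on $\mathbb{C}^n\oplus\mathbb{C}^n$ with $\|\Gamma\|<1$, and let $\varphi_A,\varphi_B\in\mathbb{C}^n$ be unit vectors.
There is a state $\rho$ of two qubits and $n-1$ ancillary qubits on each side such that
\begin{equation}\label{eq:fermion}
F(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y,\;\rho)=4\Im\bigl\langle\varphi_B\big|(\artanh\Gamma_B)\,T+T\artanh\Gamma_A\big|\varphi_A\bigr\rangle\;.
\end{equation}
\end{lemma}
\begin{proof}
Choose orthonormal bases in which $\varphi_A$ is the last vector of the first summand and $\varphi_B$ is the first vector of the second.
Let $\rho$ be the state of $2n$ qubits associated with $\Gamma$, and give the first $n$ qubits to Alice.
On the qubits $n$ and $n+1$,
\begin{equation}
\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y=2\bigl(c_n^\dag c_{n+1}+c_{n+1}^\dag c_n\bigr)\;,
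\end{equation}
so $h=2\bigl(|\varphi_A\rangle\langle\varphi_B|+|\varphi_B\rangle\langle\varphi_A|\bigr)$.
From $\dot\Gamma=-i[h,\Gamma]$ we get
\begin{align}
\dot\Gamma_B&=-2i\bigl(|\varphi_B\rangle\langle\varphi_A|T^\dag-T|\varphi_A\rangle\langle\varphi_B|\bigr)\;,\\
\dot\Gamma_A&=-2i\bigl(|\varphi_A\rangle\langle\varphi_B|T-T^\dag|\varphi_B\rangle\langle\varphi_A|\bigr)\;.
\end{align}
The derivative of $\gamma\mapsto h_2(\frac{1+\gamma}2)$ is $-\artanh\gamma$.
Hence the entropies of $B$ and $A$ have derivatives $4\Im\langle\varphi_B|(\artanh\Gamma_B)T|\varphi_A\rangle$ and $-4\Im\langle\varphi_B|T\artanh\Gamma_A|\varphi_A\rangle$, respectively.
\end{proof}

\subsection{The optimal correlation operator}
The matrices $\Gamma$ that we use are compressions of a single operator on $L^2(\mathbb{R})\oplus L^2(\mathbb{R})$.
Let $y$ be the position operator on $L^2(\mathbb{R})$ and $k:=-i\,\dd/\dd y$ the momentum operator.
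We define the bounded self-adjoint operators
\begin{align}
T&:=(\cosh y)^{-1/2}\,\tanh\frac{\pi k}{2}\,(\cosh y)^{-1/2}\;,\\
L&:=\frac\pi2\,(\cosh y)^{-1/2}\,\sech^2\frac{\pi k}{2}\,(\cosh y)^{-1/2}\;,\\
\Gamma_\infty&:=\begin{pmatrix}-\tanh y&T\\T&\tanh y\end{pmatrix}\;.
\end{align}
In the momentum representation $y=i\,\dd/\dd k$, so for every $\varphi\in C_c^\infty(\mathbb{R})$
\begin{equation}\label{eq:commutator}
\langle y\varphi|T\varphi\rangle-\langle T\varphi|y\varphi\rangle=i\,\langle\varphi|L\varphi\rangle\;.
\end{equation}

\begin{lemma}\label{lem:contraction}
$\|\Gamma_\infty\|\le1$.
\end{lemma}
\begin{proof}
Let $\phi_1,\phi_2\in C_c^\infty(\mathbb{R})$.
Their Fourier transforms are entire and decay rapidly in horizontal strips, and
\begin{equation}
\Bigl\langle\phi_1\Big|\tanh\frac{\pi k}{2}\,\phi_2\Bigr\rangle=\int_{\mathbb{R}}\overline{\hat\phi_1(\bar k)}\;\tanh\frac{\pi k}{2}\;\hat\phi_2(k)\,\dd k\;.
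\end{equation}
The function $\tanh(\pi k/2)$ is holomorphic and bounded on $|\Im k|\le\frac12$, and has modulus one on the lines $\Im k=\mp\frac12$.
We move the contour to either line and use the Cauchy--Schwarz inequality and Plancherel's theorem:
\begin{equation}
\Bigl|\Bigl\langle\phi_1\Big|\tanh\frac{\pi k}{2}\,\phi_2\Bigr\rangle\Bigr|\le\bigl\|e^{\pm y/2}\phi_1\bigr\|\,\bigl\|e^{\mp y/2}\phi_2\bigr\|\;.
\end{equation}
Replace $\phi_j$ with $(\cosh y)^{-1/2}\phi_j$.
Since $e^{\pm y}/\cosh y=1\pm\tanh y$, we obtain
\begin{equation}
|\langle\phi_1|T\phi_2\rangle|^2\le\langle\phi_1|(1\pm\tanh y)\phi_1\rangle\,\langle\phi_2|(1\mp\tanh y)\phi_2\rangle\;.
\end{equation}
By density these two inequalities hold on all of $L^2(\mathbb{R})$, and they say that $\mathbb{I}\pm\Gamma_\infty\ge0$.
\end{proof}

\begin{lemma}\label{lem:L}
$L\ge0$ and $\|L\|\ge\lambda$.
\end{lemma}
\begin{proof}
We have $L=V^\dag V$ with $V:=\sqrt{\pi/2}\,\sech(\pi k/2)\,(\cosh y)^{-1/2}$, so $L\ge0$ and $\|L\|=\|VV^\dag\|$.
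Since $\sech y=\frac12\int e^{iky}\sech(\pi k/2)\,\dd k$, the kernel of $VV^\dag$ in the momentum representation is
\begin{equation}
\frac{\pi}{4\cosh\frac{\pi k}{2}\,\cosh\frac{\pi(k-k')}{2}\,\cosh\frac{\pi k'}{2}}\;.
\end{equation}
This operator preserves the even functions.
Its restriction to them is equivalent to the operator on $L^2(0,\infty)$ whose kernel is the sum of the values at $k'$ and $-k'$, namely
\begin{equation}
\frac{\pi}{2\cosh\frac{\pi(k-k')}{2}\,\cosh\frac{\pi(k+k')}{2}}=\frac{\pi}{\cosh\pi k+\cosh\pi k'}\;.
\end{equation}
The change of variable $t=\pi k$ turns this operator into $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a unit vector $\varphi\in C_c^\infty(\mathbb{R})$ and $0<r<1$.
Let $\Pi_n$ be orthogonal projections of rank $n$ with $\Pi_n\varphi=\varphi$ that converge strongly to the identity.
By Lemma \ref{lem:contraction}, we can apply Lemma \ref{lem:fermion} to the compression of $r\Gamma_\infty$ by $\Pi_n\oplus\Pi_n$, with $\varphi_A=\varphi_B=\varphi$.
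With $y_{n,r}:=\artanh\bigl(r\,\Pi_n(\tanh y)\Pi_n\bigr)$, the resulting flux is
\begin{equation}\label{eq:fluxnr}
4r\Im\bigl(\langle y_{n,r}\varphi|T\varphi\rangle-\langle T\varphi|y_{n,r}\varphi\rangle\bigr)\;.
\end{equation}
On $[-r,r]$ the function $\artanh$ is a uniform limit of polynomials, so $y_{n,r}\varphi\to\artanh(r\tanh y)\varphi$ as $n\to\infty$.
This vector tends to $y\varphi$ as $r\to1$, by dominated convergence.
By \eqref{eq:commutator}, the iterated limit of \eqref{eq:fluxnr} is $4\langle\varphi|L\varphi\rangle$.

Since $C_c^\infty(\mathbb{R})$ is dense, Lemma \ref{lem:L} provides a sequence of states $\rho_n$ with
\begin{equation}
\liminf_{n\to\infty}\bigl(F(\sigma_x\otimes\sigma_x,\rho_n)+F(\sigma_y\otimes\sigma_y,\rho_n)\bigr)\ge4\lambda\;.
\end{equation}
Each of the two terms is at most $2\lambda$ by Theorem \ref{thm:speed}, so both tend to $2\lambda$.
\end{proof}

\section{Capacities of product and two-qubit Hamiltonians}\label{sec:capacity}
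We can now compute the capacities.
Recall that, up to local terms and local unitaries, every two-qubit Hamiltonian has the canonical form \cite{DVCLP}
\begin{equation}
H_\mu:=\mu_x\,\sigma_x\otimes\sigma_x+\mu_y\,\sigma_y\otimes\sigma_y+\mu_z\,\sigma_z\otimes\sigma_z\;,\qquad\mu_x\ge\mu_y\ge|\mu_z|\;.
\end{equation}

\begin{theorem}[entanglement-assisted classical capacity]\label{thm:capacity}
Let $P$ and $Q$ be Hermitian operators in any finite dimensions, and let $\Delta_P$ and $\Delta_Q$ be the differences between their largest and smallest eigenvalues.
Then
\begin{equation}\label{eq:product}
C_E(P\otimes Q)=\frac\lambda2\,\Delta_P\,\Delta_Q\;,
\end{equation}
and in particular $C_E(\sigma_z\otimes\sigma_z)=2\lambda$.
For two qubits,
\begin{equation}\label{eq:twoqubit}
2\lambda\,(\mu_x+\mu_y)\le C_E(H_\mu)\le2\lambda\,(\mu_x+\mu_y+|\mu_z|)\;,
\end{equation}
so that $C_E(H_\mu)=2\lambda(\mu_x+\mu_y)$ whenever $\mu_z=0$.
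\end{theorem}
\begin{remark}
The reductions of product Hamiltonians and of XY interactions to the Ising interaction were known from reversible simulation \cite{CLV,VC}.
The direct proof below does not use them.
\end{remark}
\begin{proof}
By Proposition \ref{prop:flux} we have to maximize the flux.
The upper bounds follow from \eqref{eq:speed}, the linearity of $F$ in the Hamiltonian, and $\Var P\le\Delta_P^2/4$.

For the lower bound in \eqref{eq:product}, restrict each system to the span of two eigenvectors, one for the largest and one for the smallest eigenvalue.
The product of these subspaces is invariant under $P\otimes Q$.
On it, $P\otimes Q$ equals $\frac14\Delta_P\Delta_Q\,\sigma_x\otimes\sigma_x$ in suitable local bases, up to local terms, and Theorem \ref{thm:sharp} applies.

For the lower bound in \eqref{eq:twoqubit}, let $\rho_n$ be as in Theorem \ref{thm:sharp}.
Let $\rho_n'$ be obtained from $\rho_n$ by complex conjugation in the computational basis, followed by conjugation with $\sigma_z$ on Alice's qubit.
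The three matrices $\sigma_j\otimes\sigma_j$ are real, so the first operation reverses time and changes the sign of their three fluxes.
The second operation changes the sign of the fluxes of $\sigma_x\otimes\sigma_x$ and $\sigma_y\otimes\sigma_y$ only.
Hence
\begin{equation}
\tfrac12\bigl(F(H_\mu,\rho_n)+F(H_\mu,\rho_n')\bigr)=\mu_xF(\sigma_x\otimes\sigma_x,\rho_n)+\mu_yF(\sigma_y\otimes\sigma_y,\rho_n)\to2\lambda(\mu_x+\mu_y)\;,
\end{equation}
and for each $n$ we choose the better of the two states.
\end{proof}

\begin{remark}
Without shared entanglement, the classical capacity of an interaction is at most its entanglement capacity \cite{BHLS,BS2}.
Since $2\lambda/\ln2>2.031>\alpha$, shared entanglement strictly increases the one-way classical capacity of the Ising interaction.
\end{remark}

\begin{corollary}[necessity of unbounded ancillas]\label{cor:ancilla}
Let $H$ be a product Hamiltonian with $\Delta_P\Delta_Q>0$, or a nonzero $H_\mu$ with $\mu_z=0$.
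For every $d$, the supremum of the rates of the ensembles with ancillas of dimension $d$ is strictly smaller than $C_E(H)$.
\end{corollary}
\begin{proof}
By the strictness in Theorem \ref{thm:speed}, every flux is strictly smaller than $C_E(H)$.
By Proposition \ref{prop:flux}, so is the rate of every ensemble.
It remains to show that the supremum for fixed $d$ is attained.

Let $s(\rho)$ be the derivative of Bob's entropy in the state $\rho$, which is continuous in $\rho$ by Lemma \ref{lem:deriv}.
The rate of $\{p_x,\psi_x\}$ is $s(\sum_xp_x\psi_x)-\sum_xp_x\,s(\psi_x)$, a continuous function of the point $\sum_xp_x\,(\psi_x,s(\psi_x))$.
These points form the convex hull of a compact subset of a finite-dimensional space, which is compact.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have shown that the Ising interaction, assisted by entanglement, transmits $2\lambda/\ln2\approx2.032$ bits per unit time.
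This determines the entanglement-assisted one-way classical capacity of all product Hamiltonians and all XY interactions.
For these Hamiltonians it exceeds the entanglement capacity by about six percent, and no search over ancillas of bounded dimension can return its exact value.
The converse rests on the sharp speed limit \eqref{eq:speedintro}, which holds in every dimension and depends on the state only through two variances.

Two related problems are not settled here.
For two-qubit Hamiltonians with $\mu_z\ne0$, such as the isotropic Heisenberg interaction, \eqref{eq:twoqubit} determines the capacity only within a factor $3/2$.
For the gate $e^{-i\theta\,\sigma_z\otimes\sigma_z}$, our results give the upper bound $2\lambda|\theta|$, which is tight as $\theta\to0$, but they do not give the capacity at a finite angle.

\appendix
\section{Numerical bounds on the constant}\label{app:lambda}
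Operators similar to $K$ and $L$ occur in the Fermi gas approach to the ABJM matrix model.
The splitting by parity used in Lemma \ref{lem:L} and the exact evaluation of traces are familiar in that setting \cite{HMO,PY}.

\begin{lemma}\label{lem:lambda}
The operator $K$ is positive semidefinite and Hilbert--Schmidt, with
\begin{equation}\label{eq:traces}
\Tr K^2=\frac12\;,\qquad\Tr K^3=\frac{\pi^2(\pi-3)}{4}=0.34936\ldots
\end{equation}
Consequently, $0.704<\lambda<0.7044$.
\end{lemma}
\begin{proof}
Positivity follows from $1/(u+v)=\int_0^\infty e^{-xu}e^{-xv}\dd x$.
With the variables $x_\pm=(s\pm t)/2$,
\begin{equation}
\Tr K^2=\frac14\iint_{\mathbb{R}^2}\frac{\dd s\,\dd t}{(\cosh s+\cosh t)^2}=\frac18\iint_{\mathbb{R}^2}\frac{\dd x_+\,\dd x_-}{\cosh^2x_+\cosh^2x_-}=\frac12\;.
\end{equation}
For the third trace we integrate the identity
\begin{equation}
\frac1{(u+v)(v+w)(w+u)}=\frac1{2u}\Bigl(\frac1{(v+w)(w+u)}+\frac1{(u+v)(v+w)}-\frac1{(u+v)(w+u)}\Bigr)
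\end{equation}
against $\dd m(u)\,\dd m(v)\,\dd m(w)$.
Since $\int\frac{\dd m(u)}{u(u+v)}=\frac{G(0)-G(v)}{v}$ and $G(0)=\frac\pi2$, we get from \eqref{eq:Gexplicit}
\begin{equation}
\Tr K^3=\int\frac{2(KG)(u)-G(u)^2}{2u}\,\dd m(u)=\frac\pi2\int_0^\infty\frac{t\,\dd t}{\sinh t\cosh t}-\frac32\int_0^\infty\frac{t^2\,\dd t}{\sinh^2t\,\cosh t}\;.
\end{equation}
We use the standard integrals $\int_0^\infty t\,\dd t/\sinh t=\pi^2/4$ and $\int_0^\infty t^2\,\dd t/\cosh t=\pi^3/8$.
The first integral on the right equals $\pi^2/8$.
Writing $1/(\sinh^2t\cosh t)=\cosh t/\sinh^2t-1/\cosh t$ and integrating by parts, the second equals $\pi^2/2-\pi^3/8$.
This proves \eqref{eq:traces}.

The upper bound on $\lambda$ follows from $\lambda^3\le\Tr K^3<0.3495<0.7044^3$.
For the lower bound, $\lambda\ge\Tr K^3/\Tr K^2>\frac12$.
The squares of the other eigenvalues add up to $\frac12-\lambda^2$, so
\begin{equation}
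\Tr K^3\le\lambda^3+\bigl(\tfrac12-\lambda^2\bigr)^{3/2}\;.
\end{equation}
The right-hand side is increasing for $\frac12\le\lambda\le\frac1{\sqrt2}$, and at $\lambda=0.704$ it is smaller than $0.34921$.
Hence $\lambda>0.704$.
\end{proof}

\section{Derivative of the entropy}\label{app:deriv}
\begin{lemma}\label{lem:deriv}
For any state $\rho$ and any Hamiltonian $H$ on $AB$, the function $t\mapsto S(\rho_B(t))$ is differentiable, and
\begin{equation}\label{eq:deriv}
\left.\frac{\dd}{\dd t}S(\rho_B(t))\right|_{t=0}=-\Tr[\dot\rho_B\ln\rho_B]=i\Tr\bigl[\rho\,[\ln\rho_B,H]\bigr]\;.
\end{equation}
For fixed dimensions, this quantity is continuous in $\rho$.
The same holds for $A$.
\end{lemma}
\begin{proof}
By Rellich's theorem \cite[Chapter II, Section 6]{Kato}, the real-analytic Hermitian family $\rho_B(t)$ has real-analytic eigenvalues $p_j(t)$ and orthonormal eigenvectors, and $\dot p_j=\langle j|\dot\rho_B|j\rangle$.
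If $p_j(0)=0$, then $p_j(t)=O(t^2)$ because $p_j\ge0$, so both $p_j$ and $p_j\ln p_j$ have zero derivative at $t=0$.
Differentiating the other terms and using $\sum_j\dot p_j=0$ gives \eqref{eq:deriv}.

If $\ln\rho_B$ is replaced with $\ln(\rho_B+\epsilon)$, the last expression in \eqref{eq:deriv} becomes continuous in $\rho$.
By the Cauchy--Schwarz inequality and $\ln^2(1+x)\le x$, the replacement changes it by at most
\begin{equation}
2\|H\|\Bigl(\sum_{j\,:\,p_j>0}p_j\ln^2\bigl(1+\epsilon/p_j\bigr)\Bigr)^{1/2}\le2\|H\|\sqrt{\epsilon\dim B}\;.
\end{equation}
Thus \eqref{eq:deriv} is a uniform limit of continuous functions of $\rho$.
\end{proof}

\end{document}
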